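\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ov}{ov}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The breakdown point of community detection\\ near the Kesten--Stigum threshold}
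\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how large an adversarial perturbation community detection can withstand in the sparse stochastic block model. Let $\alpha>1$ be the mean degree and $1+\eps$ the signal-to-noise ratio, so that $\eps=0$ is the Kesten--Stigum threshold. For two symmetric communities, we show that the number of perturbed vertices, or edges, that can be tolerated has the exact order
\[ n\,\eps^2\,\frac{\alpha^{\log^*(1/\eps)}}{\log^2(1/\eps)}\qquad(\eps\to0), \]
where $\log^*$ is the iterated logarithm and the constants depend only on $\alpha$.

An algorithm based on the Bethe Hessian reaches this tolerance in nearly linear time, for any number of communities. Conversely, a perturbation larger by a constant factor turns the two-community model into an Erd\H os--R\'enyi graph from which no estimator, efficient or not, can recover the communities better than by random guess.
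\end{abstract}

\section{Introduction}

\subsection{Background}

In the stochastic block model (SBM) with bounded mean degree, only partial recovery of the communities is possible. For two symmetric communities it is possible exactly when a signal-to-noise ratio $\tau$ exceeds $1$, the Kesten--Stigum (KS) threshold \cite{MNS15,Mas14,MNS18}. The same condition suffices for efficient recovery with more communities \cite{BLM,AS18}.

The first algorithms to reach the threshold are easily misled by a few added edges. Stephan and Massouli\'e \cite{SM} showed that a spectral method based on the distance matrix reaches it even after an adversary has altered the edges among $n^{c}$ vertices. Their exponent $c$ is below $1/12$ and vanishes at the threshold, and they showed that it cannot be improved for this matrix. Related results for two communities appear in \cite{ABRS}.

A linear number of altered edges is now known to be tolerable. Following work on semidefinite relaxations \cite{MS16,BMR}, this was proved at every $\tau>1$ by Ding, d'Orsi, Nasser and Steurer \cite{DdNS} for two communities, and by Mohanty, Raghavendra and Wu \cite{MRW} in general, in polynomial time. Corrupted nodes were treated in \cite{LM22,DdHS}. Most recently, Hopkins, Hua, Mohanty, Rajaraman and Steurer \cite{HHMRS} obtained nearly linear time and nearly optimal accuracy for two communities.

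These theorems assert that some positive fraction of corruptions can be tolerated. That fraction must vanish at the threshold \cite{DdHS}: erasing a proportion of order $\tau-1$ of the graph brings the model below it. To our knowledge no stronger obstruction was known, and the order of the best possible fraction had not been determined. We determine it here.

\subsection{Summary of main results}

We keep the setting of \cite{SM}.

\begin{definition}
Let $W$ be a symmetric nonnegative $r\times r$ matrix and $\pi$ a positive probability vector on $[r]$. In the SBM on $V=[n]$, the types $\sigma(v)$ are i.i.d.\ with law $\pi$. Given the types, each pair $\{u,v\}$ is an edge of $G$ independently with probability $W_{\sigma(u)\sigma(v)}/n$. The \emph{overlap} of an estimate $\hat\sigma$ is
\[ \ov(\sigma,\hat\sigma)=\max_{s\in\mathfrak S_r}\frac1n\sum_v\one_{\hat\sigma(v)=s(\sigma(v))}-\max_k\pi_k. \]
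An estimator achieves \emph{partial reconstruction} if its overlap exceeds a positive constant with high probability (w.h.p.) as $n\to\infty$.
\end{definition}

\begin{definition}
An adversary of \emph{strength} $\gamma$ sees $(\sigma,G)$, and adds and deletes edges so that the altered edges have at most $\gamma$ endpoints in total. The \emph{breakdown point} $\delta^*$ of the model is the supremum of those $\delta$ for which some estimator achieves partial reconstruction against every adversary of strength $\delta n$.
\end{definition}

Such an adversary can in particular alter any $\gamma/2$ edges. In the \emph{symmetric two-block model} the types are uniform spins $x_v=\pm1$ and the edge probabilities are $\frac\alpha n(1+\theta x_ux_v)$, with $|\theta|<1$. Its signal-to-noise ratio is $\tau=\alpha\theta^2$. Let $\log^*y$ be the number of times the logarithm must be applied to $y$ to obtain a value at most $1$, and set
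\begin{equation}\label{eq:h}
\Lambda=\Lambda(\eps)=\log(3+1/\eps),\qquad h(\eps)=\eps^2\,\frac{\alpha^{\log^*\Lambda}}{\Lambda^2}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $\alpha>1$ there are $c,C>0$ such that every symmetric two-block model with mean degree $\alpha$ and $\tau=1+\eps>1$ satisfies
\[ c\,h(\eps)\le\delta^*\le C\,h(\eps). \]
The same holds if strength is measured by the number of altered edges.
\end{theorem}

Compared with the work cited above:
\begin{enumerate}
\item the tolerated fraction is explicit, and is optimal up to a constant for all $\tau>1$;
\item the lower bound on $\delta^*$ holds for any number of blocks, and is attained in nearly linear time;
\item the upper bound applies to all estimators, and improves the elementary bound $O(\eps)$ to $o(\eps^2)$.
\end{enumerate}

\subsection{Detailed setting and results}

\subsubsection*{Stochastic block model}

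Let $\Pi=\diag(\pi)$. As in \cite{BLM,SM}, we assume that $\Pi W$ has a power with positive entries, and that $\sum_jW_{ij}\pi_j=\alpha>1$ for all $i$. Let $\phi_1=\one,\phi_2,\dots,\phi_r$ be eigenvectors of $W\Pi$, orthonormal in $L^2(\pi)$, with eigenvalues $\alpha=\mu_1>|\mu_2|\ge\dots\ge|\mu_r|$. We write
\[ \chi_k(v)=\phi_k(\sigma(v)),\qquad V_i=\sigma^{-1}(i),\qquad\mu=\mu_2,\qquad\tau=\mu^2/\alpha=1+\eps . \]

\subsubsection*{The Bethe Hessian}

For a graph $G$ with adjacency matrix $A$ and degree matrix $D$, the Bethe Hessian \cite{SKZ} is $H(t)=I-tA+t^2(D-I)$. When $\eps>0$ we use
\begin{equation}\label{eq:Hbar}
\bar H_G=H(t)+\frac\alpha n\one\one^\top,\qquad t=\sgn(\mu)\,\alpha^{-1/2}\tau^{-1/4}.
\end{equation}
The algorithm below has constant parameters $k_0,d_0,\eta$, which are fixed in Section~\ref{sec:spectral} in terms of $\alpha$, $\mu$ and $\min_i\pi_i$.

\begin{algo}\label{algo}
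The input is a perturbed graph $\tilde G=(V,\tilde E)$.
\begin{enumerate}
\item Delete the edges inside the $4k_0$-core of $\tilde G$ (its largest subgraph of minimum degree at least $4k_0$). Then delete the edges at all vertices whose degree still exceeds $2d_0$. Call the result $G'$.
\item Compute a matrix $Y$ with $O(\log n)$ columns and $n$ rows, each of norm at most $1$, such that
\[ \tr(Y^\top\bar H_{G'}Y)\le\min_{z\in[-1,1]^n}z^\top\bar H_{G'}z+\eta n/4. \]
\item Let $z$ be the image under $Y$ of a unit eigenvector for the least eigenvalue of $Y^\top\bar H_{G'}Y$.
\item Put each vertex $v$ in $I^+$ independently with probability $(1+z_v)/2$. Give label $1$ to $I^+$ and label $2$ to its complement.
\end{enumerate}
\end{algo}

\subsubsection*{Graph perturbation}

\begin{theorem}\label{thm:algo}
There is $c>0$, depending only on $\alpha$ and $\min_i\pi_i$, with the following property. If $\eps>0$, then against any adversary of strength $c\,h(\eps)n$, Algorithm~\ref{algo} runs in time $O(|\tilde E|+n\log^3n)$ and w.h.p.
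\[ \max_{i,j}\left(\frac{|I^+\cap V_i|}{|V_i|}-\frac{|I^+\cap V_j|}{|V_j|}\right)\ge c\sqrt{h(\eps)/\eps}. \]
In particular it achieves partial reconstruction when $\pi$ is uniform.
\end{theorem}

For general $\pi$, separating two communities in this sense is the notion of recovery used in \cite{AS18}. To state the converse, let $d(G,\tilde G)=|E\triangle\tilde E|$ be the edit distance.

\begin{theorem}\label{thm:opt}
There is $C$, depending only on $\alpha$, with the following property. The symmetric two-block model $(x,G)$ with $\eps>0$ can be coupled with an Erd\H os--R\'enyi graph $\tilde G\sim\mathcal G(n,\alpha/n)$ so that:
\begin{enumerate}
\item $d(G,\tilde G)\le C\,h(\eps)n$ w.h.p., and also in expectation for large $n$;
\item the overlap with $x$ of any estimator based on $\tilde G$ tends to $0$ in probability.
\end{enumerate}
\end{theorem}

An adversary can sample $\tilde G$ given $(x,G)$, and output it whenever the bound in (i) holds. Theorems~\ref{thm:algo} and~\ref{thm:opt} therefore imply Theorem~\ref{thm:main}. The proofs have two further consequences.

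\begin{corollary}\label{cor:W1}
For large $n$, the minimum of $\E\,d(G,\tilde G)$ over all couplings of the symmetric two-block model with $\mathcal G(n,\alpha/n)$ lies between $c\,h(\eps)n$ and $C\,h(\eps)n$.
\end{corollary}

\begin{corollary}\label{cor:node}
With a different step (i), the conclusion of Theorem~\ref{thm:algo} also holds against an adversary who rewrites all the edges incident to $c\,h(\eps)n/\Lambda$ vertices.
\end{corollary}

For this stronger adversary, the one studied in \cite{LM22,DdHS}, the breakdown point of the two-block model is thus $\eps^{2+o(1)}$. We do not close the remaining factor $\Lambda$, and we do not track the dependence of the constants on $\alpha$. We claim optimality only for two symmetric blocks. With many blocks, inefficient estimators succeed even below the KS threshold \cite{AS18}.

\subsection{Notations and outline of the paper}

Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $\alpha$ and $\min_i\pi_i$, and may change from line to line. The model is fixed when $n\to\infty$. Running times count arithmetic operations, with constants that may depend on the model.

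We write $T$ for the Galton--Watson tree whose root $o$ has a type of law $\pi$, and in which a vertex of type $i$ has $\mathrm{Poi}(W_{ij}\pi_j)$ children of type $j$. The depth of $v$ is $|v|$. We set $Z_k=\alpha^{-k}\#\{v:|v|=k\}$ and $Z=\lim Z_k$, so that $\|Z-Z_k\|_2\le C\alpha^{-k/2}$. The letter $\cN$ denotes an independent standard Gaussian.

The form of $h$ has an informal explanation. The informative eigenvalue of $\bar H_G$ is of order $-\eps^2$, and the entries of its eigenvector behave like $\sqrt Z\,\cN$. At quantiles polynomially small in $\eps$, the variable $\cN^2$ is of order $\Lambda$ and $Z$ is of order $\Lambda\alpha^{-\log^*\Lambda}$. One altered edge can therefore shift the quadratic form by about $\Lambda^2\alpha^{-\log^*\Lambda}$, and a total shift of $\eps^2n$ is needed.

Section~\ref{sec:spectral} proves Theorem~\ref{thm:algo} and Section~\ref{sec:adv} proves Theorem~\ref{thm:opt}. The intermediate statements are proved in the appendices.

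\section{Spectral structure of $\bar H_G$}\label{sec:spectral}

\subsection{A theorem on non-backtracking eigenvalues}

We use the following result of Bordenave, Lelarge and Massouli\'e \cite[Theorems 3 and 4]{BLM}, which includes the Erd\H os--R\'enyi case $r=1$.

\begin{theorem}\label{thm:BLM}
W.h.p., the non-backtracking matrix $B$ of $G$ has one eigenvalue $\mu_k+o(1)$ for each $k$ with $\mu_k^2>\alpha$, and all its other eigenvalues have modulus at most $\sqrt\alpha+o(1)$.
\end{theorem}

The next consequence is known \cite{FM17,MRW}.

\begin{corollary}\label{cor:inertia}
If $\alpha t^2<1$, then w.h.p.\ $H(t)$ has at most $\#\{k:t\mu_k\ge1\}$ negative eigenvalues.
\end{corollary}

\begin{proof}
Since $H(0)=I$, each negative eigenvalue of $H(t)$ has crossed zero at some $s$ between $0$ and $t$. The dimension of $\ker H(s)$ is at most the order of vanishing of $\det H$ at $s$. By the Ihara--Bass formula $\det(I-sB)=(1-s^2)^{|E|-n}\det H(s)$, the number of crossings is at most the number of real eigenvalues $\lambda$ of $B$ with $t\lambda>1$. Now apply Theorem~\ref{thm:BLM}.
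\end{proof}

\subsection{Strategy of proof}

We study the quadratic form of $\bar H_G$ on the cube, where it is insensitive to single edges. An edge $\{u,v\}$ contributes $t^2(z_u^2+z_v^2)-2tz_uz_v$ to it. Hence, for every matrix $Y$ with rows of norm at most $1$, and in particular for every vector in $[-1,1]^n$,
\begin{equation}\label{eq:lip}
\left|\tr(Y^\top\bar H_GY)-\tr(Y^\top\bar H_{G'}Y)\right|\le4\,d(G,G').
\end{equation}
The first proposition says that a negative value forces correlation with the types. The second says how negative the value can be.

\begin{proposition}\label{prop:sound}
For each fixed $\eta'>0$, w.h.p.\ all $z\in[-1,1]^n$ satisfy
\[ z^\top\bar H_Gz\ge-\frac\eps n\sum_{k=2}^r\langle z,\chi_k\rangle^2-\eta'n. \]
For $G\sim\mathcal G(n,\alpha/n)$ and the same $t$, this holds without the sum.
\end{proposition}

\begin{proposition}\label{prop:witness}
There is $c>0$ such that, with $\eta=c\,h(\eps)$, w.h.p.\ $\min_{z\in[-1,1]^n}z^\top\bar H_Gz\le-\eta n$.
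\end{proposition}

Both proofs use test vectors built from non-backtracking walks of bounded length. This idea is due to \cite{MRW}, and related local descriptions of the informative eigenvectors are given in \cite{HHMRS,DM26}. Semidefinite programming and a corrected Bethe Hessian also appear in \cite{HHMRS}. What we add is the sharp value of $\eta$, together with cleaning and rounding steps that lose only constant factors.

\subsection{The reconstruction algorithm}

The first two steps of Algorithm~\ref{algo} are handled by the following lemmas, in which $D_v$ is the degree of $v$ in $G$.

\begin{lemma}\label{lem:clean}
There is $k_0\le C$ such that w.h.p., for every perturbation of strength $\gamma$,
\[ d(G,G')\le35k_0\gamma+2\sum_vD_v\one_{D_v>d_0}. \]
\end{lemma}

\begin{lemma}\label{lem:solver}
Step (ii) can be carried out in time $O(n\log^3n)$, with success probability $1-o(1)$.
\end{lemma}

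The solver is the matrix multiplicative weights method of \cite{AK16}. It repeatedly raises the diagonal at vertices where the low eigenvectors concentrate, much like the heuristic of \cite{Zha16}. Step (iv) is the rounding of \cite{SM}.

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Take $\eta$ from Proposition~\ref{prop:witness}. By the Poisson tail bound, we can choose $d_0\le C\Lambda$ so that w.h.p.
\begin{equation}\label{eq:heavy}
\sum_vD_v\one_{D_v>d_0}\le\frac{\eta n}{1000\,r}.
\end{equation}
If the constant in the theorem is small enough, Lemma~\ref{lem:clean} gives
\begin{equation}\label{eq:close}
\Delta:=d(G,G')\le\frac{\eta n}{32\,r}.
\end{equation}
By Proposition~\ref{prop:witness} and two uses of \eqref{eq:lip},
\[ \tr(Y^\top\bar H_GY)\le-\tfrac34\eta n+8\Delta\le-\tfrac12\eta n. \]
By Corollary~\ref{cor:inertia}, $\bar H_G$ has at most $r$ negative eigenvalues, and so does $Y^\top\bar H_GY$. The least eigenvalue of the latter is thus at most $-\eta n/(2r)$. Since $Y$ maps unit vectors into the cube, two more uses of \eqref{eq:lip} show that the vector $z$ of step (iii) satisfies
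\[ z^\top\bar H_Gz\le-\frac{\eta n}{2r}+8\Delta\le-\frac{\eta n}{4r}. \]
Proposition~\ref{prop:sound} with $\eta'=\eta/(8r)$ gives $\sum_{k\ge2}\langle z,\chi_k\rangle^2/n^2\ge\eta/(8r\eps)$.

Let $\bar z_i$ be the mean of $z$ on $V_i$. Up to $o(1)$, the last sum is the variance of $(\bar z_i)$ under $\pi$, so two of these means differ by at least $c\sqrt{\eta/\eps}$. By Hoeffding's inequality, $|I^+\cap V_i|/|V_i|=(1+\bar z_i)/2+o(1)$, which proves the stated bound. For uniform $\pi$, matching types $i,j$ with labels $1,2$ gives an overlap of at least $(\bar z_i-\bar z_j)/(2r)-o(1)$.

Step (i) takes linear time, and step (iii) takes time $O(n\log^2n)$.
\end{proof}

\section{Study of the adversary}\label{sec:adv}

This section concerns the symmetric two-block model, for which $\mu=\alpha\theta$. We start from $\tilde G$, which is the model at $\theta=0$, and move $\theta$ continuously to its target value $\theta_0$. A Markov chain updates the spins and the edges so that they have the correct law at all times. Spin updates cost nothing, and the aim is to use few edge updates.

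Transport along a continuity equation \cite{BB00} and the replacement of a velocity by its conditional expectation \cite{Gyo86} are classical ideas. We need local versions of them, because locality is what hides the final spins from an observer of $\tilde G$.

\subsection{From edge fields to perturbations}

Let $\nu_\theta$ be the law of the state $\omega=(x,G)$. The \emph{coordinates} of $\omega$ are the spins $x_v$, with support $\{v\}$, and the edge indicators $A_e$, with support $e$. For a pair $e=\{i,j\}$, put $p_e=\frac\alpha n(1+\theta x_ix_j)$ and $\nabla_eF(\omega)=F(x,G+e)-F(x,G-e)$. Every function $F$ of the state satisfies
\begin{equation}\label{eq:russo}
\frac{d}{d\theta}\E_\theta F=\frac\alpha n\sum_{e=\{i,j\}}\E_\theta[x_ix_j\nabla_eF].
\end{equation}

\begin{definition}
A family $J=(J_e)$ of functions of $\omega$ is an \emph{admissible field} at $\theta$ if each $J_e$ does not depend on $A_e$, each $J_e$ is invariant under $x\mapsto-x$, and \eqref{eq:russo} holds for all $F$ with $J_e$ in place of $x_ix_j$.

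A coordinate is \emph{$K$-near} $e$ if its support meets $e$, or is joined to $e$ by a path of length at most $K$ whose vertices all have degree at most $K$. A family $(J_e)$ is \emph{$K$-tame} if $|J_e|\le K$, and $|J_e(\omega)-J_e(\omega')|\le K/n$ whenever $\omega,\omega'$ differ in a single coordinate that is $K$-near $e$ in neither state.
\end{definition}

Fix an integer $N$. Call a vertex \emph{good} if its ball of radius $N$ is a tree and all the vertices of that ball have degree at most $N$. If both endpoints of $e$ are good in $G-e$, let $U_e$ be the set of vertices at distance less than $N$ from $e$ in $G-e$. Otherwise let $U_e=\emptyset$. We write $\cE_e$ for conditional expectation under $\nu_\theta$ given $G-e$ and the spins outside $U_e$.

\begin{proposition}\label{prop:transport}
For $\theta$ between $0$ and $\theta_0$, let $J^\theta$ be an admissible field at $\theta$. Assume that it is measurable in $\theta$ and $K$-tame, with $K$ independent of $\theta$ and $n$. Then $(x,G)\sim\nu_{\theta_0}$ can be coupled with $\tilde G\sim\mathcal G(n,\alpha/n)$ so that:
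\begin{enumerate}
\item both in expectation and w.h.p.,
\[ d(G,\tilde G)\le\left|\int_0^{\theta_0}\frac\alpha n\sum_e\E_\theta\big|\cE_eJ^\theta_e\big|\,d\theta\right|+o(n); \]
\item $\langle x,z(\tilde G)\rangle/n\to0$ in probability, uniformly over maps $z$ with values in $[-1,1]^n$.
\end{enumerate}
\end{proposition}

\subsection{A perturbation of size $O(\eps^2n)$}

The simplest choice is $J_e=x_ix_j$. On the tree $T$, let $m_N$ be the conditional mean of $x_o$ given the unlabelled tree and the spins at depth at least $N$. By backward martingale convergence, $m_N$ tends to a limit $m$.

In $G-e$, the neighbourhoods of $i$ and $j$ converge to independent copies $T,T'$ of the tree. We mark the quantities attached to $T'$ with a prime. Since $\sum_vx_v=o(n)$, the non-edges affect the conditional law of the spins in $U_e$ only by a factor $1+o(1)$. When both endpoints are good we therefore have $\cE_e[x_ix_j]=m_Nm_N'+o(1)$ in probability. The root of $T$ fails to be good with probability at most $(N+1)\alpha^N\,\Pb(\mathrm{Poi}(\alpha)\ge N)$, which tends to $0$. Hence
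\begin{equation}\label{eq:simple}
\limsup_{N\to\infty}\limsup_{n\to\infty}\E_\theta\big|\cE_e[x_ix_j]\big|\le\E m^2.
\end{equation}

When $\eps=\alpha\theta^2-1>0$, the Kesten--Stigum martingale $X_k=\mu^{-k}\sum_{|v|=k}x_v$ has $\E X_k^2=\sum_{j=0}^k\tau^{-j}$, so it converges in $L^2$. We set
\[ a=\sqrt{\eps/\tau},\qquad\xi=a\lim_kX_k,\qquad\hat\xi=\xi-ax_o. \]
Then $\E\xi^2=1$ and $\E[\hat\xi\mid x_o]=0$.

\begin{lemma}\label{lem:m}
We have $\E m^2\le2(\tau-1)_+$. For $0<\eps\le c$, we also have $\|m-a\xi\|_2^2\le C\eps^{3/2}$.
\end{lemma}

By \eqref{eq:simple}, moving $\theta$ up to the threshold costs an arbitrarily small multiple of $n$. The rest of the path has length $O(\eps)$, and costs $O(\eps n)$ per unit length. This already gives Theorem~\ref{thm:opt} with $\eps^2$ in place of $h(\eps)$.

\subsection{Gaining the logarithmic factors}

By Lemma~\ref{lem:m}, the field just used is close to $a^2\xi\xi'$ after conditioning. We replace it by an equivalent field, concentrated on the rare vertices where $|\xi|$ is very large. The freedom to do so comes from the identity $\nabla_e\nabla_{e'}=\nabla_{e'}\nabla_e$.

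For $v\ne o$, let $T_v$ be the subtree rooted at $v$. Let $T\setminus T_v$ be the remaining tree, rooted at $o$, and let $T^v$ be this same tree rooted at the parent of $v$. The quantities $\xi$, $\hat\xi$ and $Z$ are defined on all these rooted trees by the same limits as on $T$.

\begin{proposition}\label{prop:tree}
There is $\eps_0=\eps_0(\alpha)>0$ such that the following holds for $0<\eps\le\eps_0$, with $L=\lceil\eps^{-1/2}\rceil$. There are continuous functions $\rho=\rho(\xi,Z)$ and $g=g(\xi,x_o)$, bounded by $C/\eps$ and measurable in $\theta$, with $\rho$ even and $g$ odd under $x\mapsto-x$, and $\E[g\mid x_o]=0$, such that
\[ f=\frac1L\sum_{L<|v|\le2L}\mu^{-|v|}\rho(T\setminus T_v)\,\hat\xi(T_v),\qquad
\tilde\xi=\frac1L\sum_{L<|v|\le2L}\mu^{-|v|}\rho(T^v)\,g(T_v) \]
satisfy
\[ \|f\|_1\|g\|_1\le C\,\frac{\alpha^{\log^*\Lambda}}{\Lambda^2},\qquad\|\tilde\xi-\xi\|_2\le C\eps^{1/5}. \]
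\end{proposition}

Take $N\ge2L$. For a vertex $i$ of a graph, define $\rho^N(i)$, $g^N(i)$, $\xi^N(i)$ and $\hat\xi^N(i)$ to be $0$ if $i$ is not good. If $i$ is good, compute them on its ball, with $(aX_N,Z_N)$ in place of $(\xi,Z)$. For distinct pairs $e,e'$, let
\[ \Gamma_{e,e'}=\frac1{2L}\sum_{(i,j),(i',j')}\ \sum_{k=L+1}^{2L}\mu^{-k}\,\one_{\dist(i,i')=k-1}\;\rho^N(i)\,g^N(j)\,\hat\xi^N(j'). \]
Here $(i,j)$ and $(i',j')$ run over the orientations of $e$ and $e'$, and everything is evaluated in $G-e-e'$. With $b_e=\frac n\alpha p_e(1-p_e)$, our field is
\begin{equation}\label{eq:field}
J_e=x_ix_j+a^2b_e\sum_{e'\ne e}(A_{e'}-p_{e'})(\Gamma_{e,e'}-\Gamma_{e',e}).
\end{equation}

\begin{proposition}\label{prop:field}
For $0<\eps\le\eps_0$ (decreasing $\eps_0$ if necessary), the field \eqref{eq:field} is admissible, and
\[ \limsup_{N\to\infty}\limsup_{n\to\infty}\E_\theta|\cE_eJ_e|\le C\,h(\eps)/\eps. \]
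Uniformly for $\eps$ in a compact subset of $(0,\eps_0]$, the field is $K_N$-tame for some $K_N$, and $\limsup_n\E_\theta|J_e|$ is bounded independently of $N$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $\eps=\alpha\theta_0^2-1$ and $\eps_\theta=\alpha\theta^2-1$. Suppose first that $\eps\le\eps_0$. We use the field \eqref{eq:field} when $\eps^2\le\eps_\theta\le\eps$, and the field $x_ix_j$ otherwise. In both cases $\E_\theta|\cE_eJ_e|$ does not depend on $e$.

The first range of $\theta$ has length at most $\eps$. In it $\Lambda(\eps)\le\Lambda(\eps_\theta)\le2\Lambda(\eps)$, so $h(\eps_\theta)/\eps_\theta\le Ch(\eps)/\eps$. By \eqref{eq:simple} and Lemma~\ref{lem:m}, the second range contributes at most $C\eps^4$ in the limit. The reverse Fatou lemma, applied in $n$ and then in $N$, gives
\[ \limsup_{N\to\infty}\limsup_{n\to\infty}\left|\int_0^{\theta_0}\E_\theta|\cE_eJ_e^\theta|\,d\theta\right|\le C\,h(\eps). \]
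If $\eps>\eps_0$, the field $x_ix_j$ alone gives the bound $C\eps^2\le C'h(\eps)$.

Fix $N$ large enough and apply Proposition~\ref{prop:transport}. This gives (i). It also gives (ii), since the overlap of $z\in\{\pm1\}^n$ with $x$ is $|\langle x,z\rangle|/(2n)$. For a randomized estimator, condition on its random seed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:W1}]
The upper bound is Theorem~\ref{thm:opt}(i). By \eqref{eq:lip}, $\min_{z\in[-1,1]^n}z^\top\bar H_Gz$ is a $4$-Lipschitz function of $G$. W.h.p.\ it is at most $-\eta n$ in the block model and at least $-\eta n/2$ in $\mathcal G(n,\alpha/n)$, by Propositions~\ref{prop:witness} and~\ref{prop:sound}. Every coupling thus has $d(G,\tilde G)\ge\eta n/8$ w.h.p.
\end{proof}

\appendix

\section{Local structure of $G$}

We use the standard local convergence of the SBM to $T$ (see \cite{BLM}). The typed balls of fixed radius around finitely many fixed vertices converge to those of independent copies of $T$. Moreover, let $\Phi$ be a function of such a ball, bounded by a polynomial in its size. Then $\frac1n\sum_v\Phi(G,v)\to\E\Phi(T)$ in probability.

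The iterated logarithm in \eqref{eq:h} comes from the next lemma.

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item For all real $y\ge\Lambda\ge1$, $\ \Pb\big(\sup_kZ_k>Cy\,\alpha^{-\log^*\Lambda}\big)\le e^{-y}$.
\item For all $w\ge1$, $\ \Pb(Z\ge w)\ge\exp\big(-Cw\,\alpha^{\log^*w}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functions $\Psi_k(s)=\log\E e^{sZ_k}$ increase with $k$. They satisfy $\Psi_0(s)=s$ and $\Psi_{k+1}(\alpha s)=\alpha(e^{\Psi_k(s)}-1)$. Let $C_0=4/(\alpha-1)$ and $s_0=\min(1/2,1/C_0)$. Using $e^u-1\le u+u^2$ on $[0,1]$, induction gives $\Psi_k(s)\le s+C_0s^2\le1$ on $[0,s_0]$.

The numbers $b_j=\sup_k\Psi_k(\alpha^js_0)$ thus satisfy $b_0\le1$ and $b_{j+1}\le\alpha e^{b_j}$. If $e^{C_1}\ge2\alpha+C_1$, then $2b_{j+1}+C_1\le\exp(2b_j+C_1)$, so $\log^*b_j\le j+C$. Consequently there is $s\ge c\,\alpha^{\log^*\Lambda}$ with $\sup_k\Psi_k(s)\le\Lambda$. Doob's inequality gives $\Pb(\sup_kZ_k>2y/s)\le e^{\Lambda-2y}\le e^{-y}$.

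(ii) Let $p(w)=\Pb(Z\ge w)$. We have $p(1)>0$, since $\E Z=1$. The root has $\mathrm{Poi}(\alpha p(v))$ children whose subtrees have martingale limit at least $v$. So for every integer $k\ge1$,
\[ p(kv/\alpha)\ge e^{-\alpha}(p(v)/k)^k, \]
and in particular $p$ never vanishes. For $w$ above a constant $w_0\ge e$, take $v=\log w$ and $k=\lceil\alpha w/v\rceil\le w$. Then $I(w)=-w^{-1}\log p(w)$ satisfies $I(w)\le\alpha(1+v/w)(I(v)+2)$. With $C_2=2\alpha/(\alpha-1)$, this gives
\[ I(w)+C_2\le\alpha\Big(1+\frac{\log w}w\Big)\big(I(\log w)+C_2\big). \]
After at most $\log^*w$ iterations the argument lies in $[1,w_0]$, where $I$ is bounded. The product of the factors $1+\log w/w$ along the iteration is also bounded.
\end{proof}

Fix $k\in[r]$. On $T$, let $Y_j=\sum_{|v|=j}\phi_k(\sigma(v))$, $y_0=Y_0$ and $y_j=Y_j-\mu_kY_{j-1}$. For $j\ge1$, given the first $j-1$ generations, $y_j$ is a centred compound Poisson variable. Its total intensity is $\alpha^jZ_{j-1}$, and its jumps are bounded by $b=(\min_i\pi_i)^{-1/2}$. The $y_j$ are orthogonal, and $\E y_j^2=\alpha^j$.

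\begin{lemma}\label{lem:u}
Let $\alpha t^2<1$, $y\ge\Lambda\ge1$ and $\kappa=\big((1-\alpha t^2)\alpha^{\log^*\Lambda}\big)^{-1/2}$. For every $\ell$,
\[ \Pb\Big(\Big|\sum_{j=0}^\ell t^jy_j\Big|>C(1+\kappa)y\Big)\le3e^{-y}. \]
\end{lemma}

\begin{proof}
For $s=\pm1/(b(1+\kappa))$, the process
\[ \exp\Big(s\sum_{j=1}^\ell t^jy_j-s^2b^2\sum_{j=1}^\ell(\alpha t^2)^jZ_{j-1}\Big) \]
is a supermartingale. Outside the event of Lemma~\ref{lem:Z}(i), the subtracted term is at most $Cs^2b^2\kappa^2y\le Cy$. Apply Markov's inequality for both signs, and use $|y_0|\le b$.
\end{proof}

In the two-block model, the choice $t=1/\mu$ makes the sum equal to $X_\ell$, and gives $1-\alpha t^2=a^2$. Taking $\Lambda=1$, we see that each moment of $\xi$ is bounded uniformly in $\eps$.

\section{Proof of Propositions~\ref{prop:sound} and~\ref{prop:witness}}

\subsection{Test vectors}

Let $\alpha t^2<1$, and let $A^{(j)}$ count the non-backtracking walks of length $j$. The usual three-term recurrence for these matrices is the formal identity $H(s)\sum_js^jA^{(j)}=(1-s^2)I$. Fix $k$, and define vectors $y_0=\chi_k$ and $y_j=(A^{(j)}-\mu_kA^{(j-1)})\chi_k$. Their local limits are the tree variables of the same name. We have
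\[ H(s)\sum_js^jy_j=(1-s^2)(1-s\mu_k)\chi_k. \]
For $\ell\ge3$, put $u_k=\sum_{j\le\ell}t^jy_j$ and $\beta_k=(1-t^2)(t\mu_k-1)$. Comparing coefficients gives
\[ H(t)u_k+\beta_k\chi_k=-t^{\ell+1}y_{\ell+1}+t^{\ell+2}(D-I)y_\ell. \]
On the tree, $\E[(D_o-1)^2y_\ell^2]\le b^2\alpha^\ell\,\E[(D_o-1)^2Z_{\ell-1}]\le C\alpha^\ell$. By local convergence, w.h.p.
\begin{equation}\label{eq:test}
\|H(t)u_k+\beta_k\chi_k\|^2\le C(\alpha t^2)^\ell n,\qquad\|u_k\|^2\le\frac{2n}{1-\alpha t^2},\qquad\frac{\langle u_k,\chi_j\rangle}n=\one_{j=k}+o(1).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:sound}}

We show that for $\alpha t^2<1$ and $\eta'>0$, w.h.p.\ all $z\in[-1,1]^n$ satisfy
\begin{equation}\label{eq:sound}
z^\top H(t)z\ge-\frac1n\sum_{k=1}^r(t\mu_k-1)_+\langle z,\chi_k\rangle^2-\eta'n.
\end{equation}
Both sides are $C(n+|E|)$-Lipschitz in $t$, so we may assume that $t\mu_k\ne1$ for all $k$. Let $\mathcal I=\{k:t\mu_k>1\}$ and $H=H(t)$. If $\mathcal I$ is empty, Corollary~\ref{cor:inertia} gives the claim.

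Otherwise, let $U$ have columns $(u_k)_{k\in\mathcal I}$. By \eqref{eq:test}, $U^\top HU/n$ is arbitrarily close to $-\diag(\beta_k)_{k\in\mathcal I}$ for large $\ell$, and so is negative definite. The vector $z'=z-U(U^\top HU)^{-1}U^\top Hz$ satisfies $U^\top Hz'=0$. If $z'^\top Hz'$ were negative, $H$ would be negative definite on a space of dimension $|\mathcal I|+1$, contradicting Corollary~\ref{cor:inertia}. Hence
\[ z^\top Hz\ge(U^\top Hz)^\top(U^\top HU)^{-1}(U^\top Hz). \]
By \eqref{eq:test}, the entries of $U^\top Hz$ are $-\beta_k\langle z,\chi_k\rangle$, up to $C(\alpha t^2)^{\ell/2}n$. Taking $\ell$ large proves \eqref{eq:sound}.

For $t$ as in \eqref{eq:Hbar}, we have $(t\mu_1-1)_+\le\alpha$, and $(t\mu_k-1)_+\le\tau^{1/4}-1\le\eps$ for $k\ge2$. The proposition follows, including the case $r=1$.\qed

\subsection{Proof of Proposition~\ref{prop:witness}}

Take $t$ as in \eqref{eq:Hbar}, $u=u_2$ and $\beta=\beta_2$. Since $\tau\le\alpha$, both $\beta$ and $1-\alpha t^2$ lie between $c\eps$ and $C\eps$. By \eqref{eq:test}, for large $\ell$, w.h.p.
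\[ u^\top\bar H_Gu\le-\tfrac34\beta n,\qquad\|\bar H_Gu\|\le C\sqrt n. \]
Let $\kappa$ be as in Lemma~\ref{lem:u} with $\Lambda=\Lambda(\eps)$, so that $c\le\kappa\le C\eps^{-1/2}$. Put $K=C_1\Lambda\kappa$, where $C_1$ is a large constant. Let $\bar u$ be $u$ with its entries clipped to $[-K,K]$, and let $w=u-\bar u$. Integrating the tail bound of Lemma~\ref{lem:u} gives, w.h.p.,
\[ \frac1n\sum_vw_v^4\le\zeta:=C\kappa^4e^{-cC_1\Lambda}. \]
We also have $\bar H_G\preceq(1+\alpha)I+2D$, and w.h.p.\ $\sum_vD_v^2\le Cn$. By the Cauchy--Schwarz inequality,
\[ \bar u^\top\bar H_G\bar u-u^\top\bar H_Gu=-2w^\top\bar H_Gu+w^\top\bar H_Gw\le Cn(\zeta^{1/4}+\zeta^{1/2}). \]
Since $e^{-\Lambda}\le\min(\eps,1/3)$, this is at most $\beta n/4$ for a value of $C_1$ that does not depend on $\eps$. The vector $z=\bar u/K$ then satisfies $z^\top\bar H_Gz\le-\beta n/(2K^2)\le-c\,h(\eps)n$.\qed

\section{Proofs for Theorem~\ref{thm:algo}}

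\subsection{Proof of Lemma~\ref{lem:clean}}

Edge probabilities are at most $C/n$. The probability that some set of $s$ vertices spans at least $k_0s$ edges of $G$ is therefore at most $[(en/s)(Cs/(k_0n))^{k_0}]^s$. For a large constant $k_0$, these bounds sum to $o(1)$ over $s\ge1$. Assume that there is no such set.

Let $S$ be the set of affected vertices and $\mathcal K$ the vertex set of the core. Each vertex of $\mathcal K\setminus S$ has at least $4k_0$ neighbours in $\mathcal K$ in the graph $G$. So $4k_0|\mathcal K\setminus S|\le2k_0|\mathcal K|$, and $|\mathcal K|\le2\gamma$.

Let $G_1$ be the graph after the first deletion. It has no subgraph of minimum degree at least $4k_0$, so $S$ spans at most $4k_0\gamma$ of its edges. The edges of $G_1\setminus G$ lie inside $S$, and those of $G\setminus G_1$ lie inside $S$ or inside $\mathcal K$. Thus $d(G,G_1)\le7k_0\gamma$.

Let $a_v$ be the number of edges of $G_1\setminus G$ at $v$. If $v$ has degree above $2d_0$ in $G_1$, that degree is at most $2a_v+2D_v\one_{D_v>d_0}$. Summing over $v$, the second deletion removes at most $28k_0\gamma+2\sum_vD_v\one_{D_v>d_0}$ edges.\qed

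\subsection{Proof of Lemma~\ref{lem:solver}}

The matrix $Q=\bar H_{G'}$ has absolute row sums at most $b=1+\alpha+4d_0$, and can be applied to a vector in time $O(n)$. Pad it with a zero row and a zero column.

We use the following regret bound \cite{AK16}. Let $L_1,\dots,L_q$ be symmetric matrices of size $n+1$ and norm at most $2b$, let $0<2\beta b\le1$, and let $X_s$ be the multiple of $\exp(-\beta\sum_{j<s}L_j)$ with trace $n$. Then every $X\succeq0$ of trace $n$ satisfies
\[ \frac1q\sum_s\langle L_s,X_s-X\rangle\le n\Big(4\beta b^2+\frac{\log(n+1)}{\beta q}\Big). \]
Given a small $\eta'>0$, a constant $\beta$ and $q=O(\log n)$ make the right side at most $\eta'n$.

In round $s$ we compute vectors $y_i$ of dimension $O(\log n)$, whose Gram matrix $\hat X_s$ satisfies
\[ |\hat X_s(i,j)-X_s(i,j)|\le\eta'\big(X_s(i,i)+X_s(j,j)\big)+1/n \]
for all $i,j$, with probability at least $1-1/n$. To do so, apply $\exp(-\frac\beta2\sum_{j<s}L_j)$ to $O(\log n)$ fresh Gaussian vectors, and normalize the trace. The accuracy follows from the Johnson--Lindenstrauss lemma. The exponent has norm $O(\log n)$, so a Taylor polynomial of degree $O(\log n)$ suffices.

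We then set $L_s=Q+b\diag(\zeta_s)$, where $\zeta_s(i)=\one_{|y_i|>1}$ for $i\le n$ and $\zeta_s(n+1)=0$. A round takes time $O(n\log^2n)$, and $|\langle L_s,\hat X_s-X_s\rangle|\le5b\eta'n$ for large $n$.

Let $z$ minimize $z^\top Qz$ on the cube. Extend it by one coordinate to a vector of squared norm $n$, and take $X=zz^\top$. Then $\langle L_s,X\rangle\le z^\top Qz+b\sum_i\zeta_s(i)$. So in some round,
\[ \langle Q,\hat X_s\rangle+b\sum_{i\le n}(|y_i|^2-1)_+\le z^\top Qz+(1+5b)\eta'n. \]
Let $Y$ have rows $y_i/a_i$ for $i\le n$, where $a_i=\max(1,|y_i|)$. This changes the $(i,j)$ entry of the Gram matrix by at most
\[ a_ia_j-1\le\tfrac12(a_i^2-1)+\tfrac12(a_j^2-1). \]
Hence $\tr(Y^\top QY)\le z^\top Qz+(1+5b)\eta'n$ in that round. Choose $\eta'=\eta/(4+20b)$, and return the best $Y$ over all rounds.\qed

\subsection{Proof of Corollary~\ref{cor:node}}

We replace step (i) by the random pruning of \cite{DdHS}: while some vertex has degree above $2d_0$, isolate it together with a uniformly chosen neighbour.

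Let $S$ be the set of $\gamma$ corrupted vertices, and let $\mathcal H=\{v:D_v>d_0\}$. If the chosen vertex is not in $S\cup\mathcal H$, at least half of its current neighbours are in $S$. Each round thus isolates a new vertex of $S\cup\mathcal H$ with probability at least $1/2$. W.h.p.\ there are at most $3|S\cup\mathcal H|+o(n)$ rounds.

The resulting graph $G'$ has degrees at most $2d_0$, and so has at most $2d_0\gamma$ edges outside $G$. Every edge of $G\setminus G'$ meets $S$ or a vertex that was isolated. Hence
\[ d(G,G')\le9d_0\gamma+7\sum_{v\in\mathcal H}D_v+o(n). \]
By \eqref{eq:heavy} and $d_0\le C\Lambda$, this gives \eqref{eq:close}. The rest of the proof is unchanged.\qed

\section{Proof of Proposition~\ref{prop:transport}}

In this appendix constants may depend on $\alpha,\theta_0,N$ and $K$. We assume that $\theta_0>0$ and use $\theta$ as time. If $\theta_0<0$, use $-\theta$ as time and replace $J$ by $-J$.

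\subsection{The chain}

Write $\nu=\nu_\theta$, $\nu^e(\omega)=\nu(x,G+e)+\nu(x,G-e)$ and $s_e=2A_e-1$. Admissibility says that
\begin{equation}\label{eq:forward}
\partial_\theta\nu=\frac\alpha n\sum_es_e\nu^eJ_e=\frac\alpha n\sum_e\big(s_e\nu^e\,\cE_eJ_e+\varsigma_e\big),\qquad\varsigma_e=s_e\nu^e(J_e-\cE_eJ_e).
\end{equation}
Let $\cC_e(\omega)$ be the set of states that differ from $\omega$ only in the spins of $U_e$. These cells partition the state space. On each cell, $\cE_eJ_e$ is the $\nu^e$-weighted mean of $J_e$, so $\varsigma_e$ sums to zero. For each pair $e$ we allow two kinds of jumps from $\omega$:
\begin{align*}
&\text{toggle }A_e&&\text{at rate }\ \frac\alpha n\,\frac{\nu^e(\omega)}{\nu(\omega)}\,(-s_e\,\cE_eJ_e)_+(\omega),\\
&\text{move to }\omega'\in\cC_e(\omega)&&\text{at rate }\ \frac\alpha n\,\frac{(\varsigma_e(\omega')-\varsigma_e(\omega))_+}{|\cC_e(\omega)|\,\nu(\omega)}.
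\end{align*}
Under $\nu$, the net flows into a state from these jumps are $\frac\alpha ns_e\nu^e\cE_eJ_e$ and $\frac\alpha n\varsigma_e$, respectively. By \eqref{eq:forward}, $\nu_\theta$ solves the forward equation. The chain $(\omega_\theta)$ started from $\nu_0$ therefore has law $\nu_\theta$ at each time $\theta$.

Let $\tilde G$ be its initial graph and $(x,G)$ its final state. The expected number of toggles is exactly the integral in (i). This proves the bound in expectation.

\subsection{Stability of the chain}

Each jump flips a set of at most $C$ coordinates. The rates attached to $e$ share the factor $\kappa_e=\frac\alpha n\nu^e/\nu$. It depends only on $A_e$ and the two spins of $e$, and satisfies $\kappa_e\le C(A_e+1/n)$.

Suppose that $\omega'\in\cC_e(\omega)$ is obtained by flipping a given subset of $U_e$. The ratio $\nu^e(\omega')/\nu^e(\omega)$ is a product of at most $C$ edge factors, bounded above and below because $|\theta_0|<1$, and of at most $Cn$ non-edge factors $1+O(1/n)$. Changing a coordinate that is $C$-near $e$ neither before nor after the change leaves $U_e$ and the edge factors as they are, and alters at most $C$ non-edge factors. Nearness does not depend on the spins, and $J$ is tame. It follows that the rates attached to $e$, divided by $\kappa_e$, are bounded by $C$, and that such a change alters them by at most $C/n$ in total.

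Each absent edge is added at rate at most $C/n$. The set of edges that are ever present is thus stochastically dominated by $\mathcal G(n,C/n)$. So w.h.p.\ all degrees stay below $d_n=\lfloor\log n/\sqrt{\log\log n}\rfloor$. We may therefore restrict the chain to the set $\Omega'$ of states with degrees at most $d_n$, by suppressing the additions that would leave $\Omega'$. The restricted and original chains agree w.h.p.

Let two states of $\Omega'$ differ in one coordinate. The pairs near that coordinate all meet a set of at most $C$ vertices, so their total weight $\sum\kappa_e$ is at most $Cd_n$. They include all the pairs whose suppression is affected. The other pairs have total weight at most $Cnd_n$. Hence the rates in the two states differ by at most $Cd_n$ in total.

Any two states of $\Omega'$ are joined by a Hamming geodesic inside $\Omega'$, obtained by making deletions first. Couple two copies of the chain so that they flip the same sets at the minimum of their rates. Common jumps preserve the Hamming distance, and other jumps change it by at most $C$. By Gr\"onwall's lemma, the expected distance grows by a factor of at most $e^{Cd_n}=n^{o(1)}$.

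So for every $1$-Lipschitz function $F$, the function $\omega\mapsto\E[F(\omega_{\theta_0})\mid\omega_\theta=\omega]$ is $n^{o(1)}$-Lipschitz. The associated martingale has jumps of size at most $n^{o(1)}$, occurring at total rate at most $Cnd_n$. Therefore
\begin{equation}\label{eq:var}
\operatorname{Var}\big(F(\omega_{\theta_0})\mid\omega_0\big)\le n^{1+o(1)}.
\end{equation}

\subsection{Conclusion}

For (ii), condition on $\tilde G$ and take $F=\frac12\langle x,z(\tilde G)\rangle$. The initial spins are uniform and independent of $\tilde G$, and the chain commutes with $x\mapsto-x$. Hence $\E[F(\omega_{\theta_0})\mid\omega_0]$ is an odd, $n^{o(1)}$-Lipschitz function of the initial spins. By the Efron--Stein inequality, its second moment is at most $n^{1+o(1)}$. With \eqref{eq:var}, this proves (ii).

For (i), apply \eqref{eq:var} to $F=d(\tilde G,\cdot)$. The conditional mean $\E[d(\tilde G,G)\mid\omega_0]$ is $n^{o(1)}$-Lipschitz on $\Omega'$. Extend it to all states with the same constant. By the Efron--Stein inequality, its variance under the product measure $\nu_0$ is at most $n^{1+o(1)}$. So w.h.p.\ $d(\tilde G,G)$ is within $o(n)$ of a deterministic number, in the restricted chain and hence in the original one. Since $d\ge0$ and $\E\,d(\tilde G,G)=O(n)$, that number is at most $\E\,d(\tilde G,G)+o(n)$.\qed

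\section{Proof of Lemma~\ref{lem:m}}

Expansions of this kind are familiar in tree reconstruction \cite{Sly,GRP}. We give a direct proof for the Poisson tree. Let $q=\E m^2$.

For each child $v$ of the root, let $y_v=\theta\,m(T_v)$. Put $P_\pm=\prod_v(1\pm y_v)$ and $P=(P_++P_-)/2$. Bayes' rule gives $m=(P_+-P_-)/(2P)$, and so $1-m^2=P_+P_-/P^2$.

Let $\varrho$ be $\alpha$ times the law of $\theta m$. It is symmetric, and $\int y^2d\varrho=\tau q$. Given $x_o=\pm1$, the $y_v$ form a Poisson process of intensity $(1\pm y)\varrho$. Their unconditional law thus has density $P$ with respect to the Poisson process of intensity $\varrho$. Writing $\E'$ for the Poisson process of intensity $(1-y^2)\varrho$, we obtain
\begin{equation}\label{eq:q}
1-q=\E_\varrho[P_+P_-/P]=e^{-\tau q}\,\E'[1/P].
\end{equation}
Since $\E'P=1$, Jensen's inequality gives $q+q^2/2\le-\log(1-q)\le\tau q$. This is the first claim.

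Now let $\eps>0$ be small, so that $q\le2\eps$. By subadditivity of $\tanh$, we have $|m|\le\sum_v|y_v|$. The cumulants of this sum are $k_j=\alpha|\theta|^j\E|m|^j$, with $k_1\le C\sqrt q$ and $k_2,k_3\le Cq$. Hence
\[ \E m^4\le k_4+Cq^{3/2}=(\tau^2/\alpha)\,\E m^4+Cq^{3/2}, \]
and so $\E m^4\le Cq^{3/2}$. It follows that $\kappa=\int y^2(1-y^2)\,d\varrho$ lies between $q-Cq^{3/2}$ and $\tau q$.

The exponential formula for Poisson processes gives $\E'P^2=\cosh\kappa$ and $\E'P^3=(e^{3\kappa}+3e^{-\kappa})/4$. Both $\E'(P-1)^2$ and $\E'[P(P-1)^2]$ thus equal $\kappa^2/2+O(\kappa^3)$. By the Cauchy--Schwarz inequality,
\[ \E'\frac1P-1=\E'\frac{(P-1)^2}P\ge\frac{(\E'(P-1)^2)^2}{\E'[P(P-1)^2]}\ge\frac{q^2}2-Cq^{5/2}. \]
Inserting this in \eqref{eq:q} gives $q+q^2/2\le\tau q-q^2/2+Cq^{5/2}$, so that $q\le\eps+C\eps^{3/2}$.

Finally, for every $N$, the variable $\xi$ is determined by the tree and the spins at depth at least $N$. So $\E[m\xi]=\E[x_o\xi]=a$, which also shows that $q>0$. We conclude that $\|m-a\xi\|_2^2=q-a^2\le C\eps^{3/2}$.\qed

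\section{Proof of Proposition~\ref{prop:tree}}

Throughout, $\eps$ is small. We repeatedly use the following additivity. Attaching a tree $T'$, with its root at depth $k$, adds $(\mu^{-k}\xi(T'),\alpha^{-k}Z(T'))$ to $(\xi,Z)$. Note that $\alpha^{-k}\le|\mu|^{-k}\le\alpha^{-k/2}$. We write $\xi_v,\hat\xi_v,Z_v$ for the values on $T_v$. In particular, for $k\le2L$,
\begin{equation}\label{eq:level}
\mu^{-k}\sum_{|v|=k}\hat\xi_v=\xi-aX_k,\qquad\|aX_k\|_2\le\sqrt{\eps(k+1)}\le C\eps^{1/4}.
\end{equation}

\subsection{Gaussian approximation}

\begin{lemma}\label{lem:clt}
Every $1$-Lipschitz $\Phi:\R^2\to\R$ satisfies $|\E\Phi(\xi,Z)-\E\Phi(\sqrt Z\,\cN,Z)|\le C\eps^{1/4}$.
\end{lemma}

\begin{proof}
For independent centred variables $V_i$ of total variance $s^2$, the $1$-Wasserstein distance between $\sum V_i$ and $s\cN$ is at most $Cs^{-2}\sum\E|V_i|^3$ \cite{CGS}. Given the first $L$ generations, the $\hat\xi_v$ with $|v|=L$ are independent and centred. They have variance $1-a^2=1/\tau$ and bounded third moments. The conditional law of $\xi-aX_L$ is thus within $C|\mu|^{-L}$ of that of $(\tau^{-L-1}Z_L)^{1/2}\cN$. Conclude with \eqref{eq:level}, $1-\tau^{-L-1}\le C\sqrt\eps$ and $\|Z-Z_L\|_2\le C\alpha^{-L/2}$.
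\end{proof}

\subsection{The functions $\rho$ and $g$}

Let $\lambda=\Lambda/100$, so that $\eps^{1/4}\le Ce^{-25\lambda}$. By Lemma~\ref{lem:Z}(ii), there is a constant $c_0\in(0,1)$ such that
\[ w=c_0\,\Lambda\,\alpha^{-\log^*\Lambda}\quad\text{satisfies}\quad\Pb(Z\ge w)\ge e^{-\lambda}. \]
For small $\eps$ we have $w\ge2$. Fix a smooth $\varphi:\R\to[0,1]$ that vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$. Fix also a smooth, even, nonzero $\psi\ge0$ supported in $[-1,1]$. Define
\[ \rho_0(y,z)=\varphi(z/w)\,\psi\Big(\frac y{\sqrt{\lambda z}}\Big)\,e^{y^2/(2z)}. \]
The last factor cancels the Gaussian density. This makes the image of $\rho_0$ under Stein's operator small:
\[ \Phi_0(y,z):=y\rho_0-z\,\partial_y\rho_0=-\sqrt{z/\lambda}\;\varphi(z/w)\,\psi'\Big(\frac y{\sqrt{\lambda z}}\Big)\,e^{y^2/(2z)}. \]
On the support of $\rho_0$ we have $z\ge1$ and $y^2\le\lambda z$. So $\rho_0$ and its partial derivatives of order at most two are bounded by $C\lambda^Ce^{\lambda/2}\le Ce^\lambda$. The same bound holds for the Lipschitz constants of $\sqrt z\,\rho_0$ and $\Phi_0$.

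Let $P=\E[\sqrt Z\,\varphi(Z/w)]\ge e^{-\lambda}$. By Lemma~\ref{lem:clt},
\[ \E[\sqrt Z\,\rho_0(\xi,Z)]=\frac{\sqrt\lambda\,P}{\sqrt{2\pi}}\int\psi+O(e^{-24\lambda}),\qquad\E|\Phi_0(\xi,Z)|=\frac P{\sqrt{2\pi}}\int|\psi'|+O(e^{-24\lambda}). \]
Since $z\ge w/2$ on the support, $\E[Z\rho_0]\ge c\sqrt{\lambda w}\,P$. Setting $\rho=\rho_0/\E[Z\rho_0]$, we get
\begin{equation}\label{eq:rho}
\E[Z\rho]=1,\qquad\E|\xi\rho-Z\,\partial_y\rho|\le C/\sqrt{\lambda w}.
\end{equation}

Next, let $g_1(y)=\sgn(y)\,\varphi(|y|/\sqrt{\lambda w})$ and $p=\E|g_1(\xi)|$. By Lemma~\ref{lem:clt},
\[ p\ge\Pb(Z\ge w)\,\Pb(|\cN|\ge\sqrt\lambda)-C\eps^{1/4}\ge e^{-2\lambda}. \]
By spin symmetry, $\hat g=g_1(\xi)-x_o\E[x_og_1(\xi)]$ is centred given $x_o$. It satisfies $\|\hat g\|_1\le2p$ and $\E[\xi\hat g]\ge(\frac12\sqrt{\lambda w}-1)p$. Let $c_g=(1-a^2)/\E[\xi\hat g]$, $g=c_g\hat g$ and $g_0=c_gg_1$. Using spin symmetry again,
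\begin{equation}\label{eq:g}
\E[g\mid x_o]=0,\qquad\E[\xi g\mid x_o]=\E[\xi\hat\xi\mid x_o]=1-a^2,\qquad\|g\|_1\le C/\sqrt{\lambda w}.
\end{equation}
The functions $\rho,g,g_0$, and the derivatives of $\rho$ and $g_0$ of order at most two, are all bounded by
\[ R=Ce^{2\lambda}\le C\eps^{-1/50}. \]

\subsection{The bound on $f$}

Fix $k\in(L,2L]$. For $|v|=k$, Taylor's formula gives
\[ \rho(T\setminus T_v)=\rho(\xi,Z)-\mu^{-k}\xi_v\,\partial_y\rho(\xi,Z)+O\big(R\alpha^{-k}(\xi_v^2+Z_v)\big). \]
Multiply by $\mu^{-k}\hat\xi_v$ and sum over $v$. There are $\alpha^k$ terms on average, so the remainders contribute at most $CR\alpha^{-k/2}$ in $L^1$. By \eqref{eq:level}, the first term contributes $\xi\rho$, up to $CR\eps^{1/4}$ in $L^1$.

For the second term, condition on the first $k$ generations. The sum $\mu^{-2k}\sum_v\xi_v\hat\xi_v$ then has mean $\tau^{-k-1}Z_k$ and variance at most $C\alpha^{-k}Z_k$. It is therefore within $C\sqrt\eps$ of $Z$ in $L^1$. Averaging over $k$ gives
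\[ \|f-(\xi\rho-Z\,\partial_y\rho)\|_1\le CR\eps^{1/4}. \]
By \eqref{eq:rho} and \eqref{eq:g}, $\|f\|_1\|g\|_1\le C/(\lambda w)\le C\alpha^{\log^*\Lambda}/\Lambda^2$.

\subsection{The bound on $\tilde\xi-\xi$}

Let $u_v=\rho(T^v)g(T_v)-\hat\xi_v$ and $\Sigma=\frac1L\sum_{L<|v|\le2L}\mu^{-|v|}u_v$. By \eqref{eq:level}, $\|\tilde\xi-\xi-\Sigma\|_2\le C\eps^{1/4}$. Since $R^2\eps^{1/4}\le C\eps^{1/5}$, it suffices to prove that
\begin{equation}\label{eq:Sigma}
\E\Sigma^2\le CR^4/L.
\end{equation}

Group the ordered pairs $(v,v')$ by their depths $k,k'$ and by the depth $j$ of their last common ancestor. Their distance is $s=k+k'-2j$. By the Mecke formula for Poisson offspring, the expected sum of $u_vu_{v'}$ over a group is $\alpha^{k+k'-j}\,\E^*[u_vu_{v'}]$. Under $\E^*$, the paths from $o$ to $v$ and $v'$ are fixed, spins are broadcast along them, and each of their vertices is the root of a further Galton--Watson tree. These trees are independent given the spins of their roots.

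We have $|\mu|^{-k-k'}\alpha^{k+k'-j}\le\alpha^{s/2}$, and at most $L(s+1)$ groups have a given $s$. So \eqref{eq:Sigma} follows from
\begin{equation}\label{eq:pair}
|\E^*[u_vu_{v'}]|\le CR^4\alpha^{-3s/4}.
\end{equation}
For $s\le3$ this is clear from $|u_v|\le R^2+|\hat\xi_v|$. For $s\ge4$ there are two cases.

\paragraph{Neither vertex is an ancestor of the other.}
Let $u_v^0$ be $u_v$ computed after deleting $T_{v'}$, and define $u_{v'}^0$ symmetrically. Given everything outside $T_{v'}$, the variable $u_v^0$ is determined, while $u_{v'}$ and $u_{v'}^0$ are centred by \eqref{eq:g}. The same holds with $v$ and $v'$ exchanged. Hence
\[ \E^*[u_vu_{v'}]=\E^*[(u_v-u_v^0)(u_{v'}-u_{v'}^0)]. \]
By additivity, $|u_v-u_v^0|\le CR^2\alpha^{-s/2}(|\xi_{v'}|+Z_{v'})$, and likewise for $v'$. The expectation is thus at most $CR^4\alpha^{-s}$ in absolute value.

\paragraph{One vertex, say $v$, is an ancestor of the other.}
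Let $u_v^0$ and $\xi_v^0$ be computed after deleting $T_{v'}$. As before, $\E^*[u_v^0u_{v'}]=0$. Since $\xi_v=\xi_v^0+\mu^{-s}\xi_{v'}$, we have
\[ u_v-u_v^0=\mu^{-s}\xi_{v'}\Psi+O(R^2\alpha^{-s}\xi_{v'}^2),\qquad\Psi=\rho(T^v)\,g_0'(\xi_v^0)-1. \]
Integrating over $T_{v'}$ and using \eqref{eq:g} gives
\begin{equation}\label{eq:nested}
\E^*[u_vu_{v'}]=\mu^{-s}(1-a^2)\,\E^*\big[\Psi\,(\rho(T^{v'})-1)\big]+O(R^4\alpha^{-s}).
\end{equation}

Cut a middle edge of the path from $v$ to the parent of $v'$. Let $\Psi^\circ$ be $\Psi$ computed in the piece containing $v$, and let $\rho^\circ$ be $\rho(T^{v'})$ computed in the other piece. Each piece is a path with Galton--Watson trees attached. Seen from an end of that path, its $(\xi,Z)$ has $L^2$ norm at most $C$, by summing a geometric series. Additivity therefore gives
\[ \E^*|\Psi-\Psi^\circ|\le CR^2\alpha^{-s/4},\qquad\E^*|\rho(T^{v'})-\rho^\circ|\le CR\alpha^{-s/4}. \]
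The variables $\Psi^\circ$ and $\rho^\circ$ are even in the spins. Each is thus a function of the shape of its piece and of the products of spins along the edges of that piece. These products are i.i.d., so $\Psi^\circ$ and $\rho^\circ$ are independent.

Finally, under $\E^*$ the tree $T^{v'}$ is a path on $k'$ vertices, rooted at one end, with a Galton--Watson tree attached at each vertex. This is the law of $T$ biased by $Z_{k'-1}$. By \eqref{eq:rho},
\[ \E^*\rho(T^{v'})=\E[Z_{k'-1}\rho]=1+O(R\alpha^{-L/2}). \]
As $s<L$, these estimates bound the expectation on the right of \eqref{eq:nested} by $CR^3\alpha^{-s/4}$ in absolute value. This proves \eqref{eq:pair}, and with it the proposition.\qed

\section{Proof of Proposition~\ref{prop:field}}

\paragraph{Admissibility.}
The function $J_e$ does not involve $A_e$. It is even in $x$, because $\rho$ is even while $g$ and $\hat\xi$ are odd. Every function $\Phi$ of the state satisfies $\E[(A_{e'}-p_{e'})\Phi]=\frac\alpha n\E[b_{e'}\nabla_{e'}\Phi]$. Neither $\Gamma_{e,e'}$ nor $\Gamma_{e',e}$ involves $A_{e'}$, so
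\[ \sum_e\E[(J_e-x_ix_j)\nabla_eF]=\frac{a^2\alpha}n\sum_{e\ne e'}\E\big[b_eb_{e'}(\Gamma_{e,e'}-\Gamma_{e',e})\nabla_{e'}\nabla_eF\big]. \]
The summand is antisymmetric in $(e,e')$, and the sum is zero.

\paragraph{Tameness.}
In this paragraph ``bounded'' allows dependence on $N$ and on the compact range of $\eps$. In a nonzero term of \eqref{eq:field}, an endpoint of $e'$ is joined to $e$ by a path inside a good ball of $G-e-e'$. This path has length less than $2L$, and its vertices have degree at most $N+2$ in $G$. So this endpoint lies in a bounded set of vertices of bounded degree.

There are thus boundedly many nonzero terms in the sum weighted by $A_{e'}$. If changing a coordinate alters such a term, then in a state where the term is nonzero, the support of that coordinate meets one of the three good balls involved. The coordinate is then $(2N+2)$-near $e$.

The sum weighted by $p_{e'}$ has $O(n)$ nonzero terms, each of size $O(1/n)$. A coordinate that is not near $e$ can affect only the terms in which the other endpoint of $e'$ has a good ball meeting its support. There are boundedly many of these. Since $b_e$ is bounded and depends only on the spins of $e$, the field is tame.

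\paragraph{Cost.}
Let $J_e^\circ=x_ix_j-a^2(1+\theta x_ix_j)\,\xi^N(i)\,\xi^N(j)$, evaluated in $G-e$. Conditional expectation contracts $L^1$, so
\begin{equation}\label{eq:split}
\E|\cE_eJ_e|\le\E|\cE_eJ_e^\circ|+\E|J_e-J_e^\circ|.
\end{equation}
W.h.p.\ the balls around $i$ and $j$ are disjoint. Then $\xi^N(i)$ and $\xi^N(j)$ involve no spin of $U_e$. As in \eqref{eq:simple}, when $n\to\infty$ and then $N\to\infty$, the first term of \eqref{eq:split} tends to
\[ \E\big|mm'-a^2\xi\xi'-a^2\theta\,mm'\xi\xi'\big|\le\|m-a\xi\|_2\,(\|m\|_2+a)+a^2\|m\|_2^2\le C\eps^{5/4}, \]
where we used Lemma~\ref{lem:m}.

For the second term, let $f^N$ and $\tilde\xi^N$ be defined like $f$ and $\tilde\xi$, but from $\rho^N,g^N,\hat\xi^N$. In the local limit $(T,T')$, a contributing edge $e'$ joins a vertex at depth $k\in(L,2L]$ to its parent. So as $n\to\infty$, jointly in law with the two neighbourhoods,
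\[ \sum_{e'}A_{e'}\Gamma_{e,e'}\to\tfrac12\big(f^Ng'^N+f'^Ng^N\big),\qquad\sum_{e'}A_{e'}\Gamma_{e',e}\to\tfrac12\big(\tilde\xi^N\hat\xi'^N+\tilde\xi'^N\hat\xi^N\big). \]
In the sums weighted by $p_{e'}$, let $i'$ be the endpoint of $e'$ at depth $k-1$. By local convergence, summing over the other endpoint produces in the limit a factor
\[ \alpha\big(\E\hat\xi^N+\theta x_{i'}\E[x_o\hat\xi^N]\big)\qquad\text{or}\qquad\alpha\big(\E g^N+\theta x_{i'}\E[x_og^N]\big). \]
For fixed $N$ all these variables are bounded, so expectations converge too. Their $L^1$ norms are bounded uniformly in $N$, since $|\rho^N|,|g^N|\le R$, $\|\hat\xi^N\|_2\le1$, and the expected number of vertices at depth at most $2L$ is at most $C\alpha^{2L}$. This gives the uniform bound on $\limsup_n\E|J_e|$.

Now let $N\to\infty$. The two factors above tend to $0$, because $\hat\xi$ and $g$ are centred given $x_o$. Also $g^N,\xi^N,\hat\xi^N$ converge in $L^2$ to $g,\xi,\hat\xi$. For each $v$, the values of $\rho^N$ on $T\setminus T_v$ and on $T^v$ converge boundedly in probability to those of $\rho$. Applying the Mecke formula to each of the $L$ levels, we get $f^N\to f$ and $\tilde\xi^N\to\tilde\xi$ in $L^1$.

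Since $b_e=1+\theta x_ix_j+O(1/n)$, the second term of \eqref{eq:split} therefore tends to
\[ a^2\,\E\Big[(1+\theta x_ox_o')\,\Big|\tfrac12(fg'+f'g)-\tfrac12(\tilde\xi\hat\xi'+\tilde\xi'\hat\xi)+\xi\xi'\Big|\Big]\le2a^2\big(\|f\|_1\|g\|_1+\|\tilde\xi-\xi\|_2+a\big). \]
By Proposition~\ref{prop:tree}, the limit of the right side of \eqref{eq:split} is at most
\[ C\eps\,\frac{\alpha^{\log^*\Lambda}}{\Lambda^2}+C\eps^{6/5}\le C\,\frac{h(\eps)}\eps. \]
This completes the proof.\qed

\end{document}
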